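\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Texp}{Texp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asm}{Assumption}[section]
\numberwithin{equation}{section}

\title{Strong Adiabatic Limit in Effective Quantum Field Theories\\ of Massless Particles}
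\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the scattering matrix, in every order of perturbation theory, for all models of massless scalar fields, spinor fields and Maxwell field strengths in four dimensions whose interaction vertices have canonical dimension greater than 4. We show that the Bogoliubov scattering matrix converges strongly on a dense invariant domain of the Fock space when the switching functions tend to 1. The limit is unitary and Poincar\'e invariant. The interacting fields converge on the same domain. This extends to massless particles a theorem proved by Epstein and Glaser for massive theories. The proof rests on a bound for the time-ordered products in terms of the invariant mass of the colliding particles. The bound also holds for vertices of dimension 4, where it shows that the soft and collinear divergences grow more slowly than any power of the cutoff. The construction covers, for example, sigma models of Goldstone bosons, the Euler--Heisenberg theory and massless four-fermion theories.
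\end{abstract}

\tableofcontents

\section{Introduction}

Many low-energy phenomena are described by relativistic quantum field theories in which all particles are massless and the interaction weakens as the energy decreases. Sigma models of Goldstone bosons, the Euler--Heisenberg theory of photons and the four-fermion theory of massless neutrinos are of this kind. Their predictions are expressed through the scattering matrix. It is generally accepted that this matrix is free of infrared (IR) divergences, and its unitarity is the starting point of bootstrap studies such as \cite{GPV}. Yet, as far as we know, its existence to all orders has not been proved in any interacting local relativistic model with massless particles in four dimensions.

The Green functions of massless models are under rigorous control \cite{Low76,BS75,Duc18}. The difficulty is to pass to the mass shell, where collinear singularities appear in addition to the soft ones. In the physics literature these are analyzed by power counting near the pinch surfaces of Feynman integrals \cite{Ste78,AMST}. The classification of the relevant regions is still in progress: the all-order prescription of \cite{Ma26} assumes wide-angle kinematics and leaves out the so-called hidden regions, which are studied in \cite{Gar26}. The norm of a scattered state involves all kinematical configurations, including the forward, soft and collinear ones. In the axiomatic framework, Buchholz \cite{Buc75,Buc77} constructed incoming and outgoing states of massless particles (see \cite{HPR26} for a recent review). That construction presupposes a non-perturbative theory, and it does not show that the two sets of states span the same space.

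We work in the approach of Epstein and Glaser (EG) \cite{EG73}. A model is specified by its interaction vertices $\cL_i$. Each is multiplied by a coupling constant $e_i$ and a switching function $g_i\in\cS(\R^4)$. The Bogoliubov scattering matrix \cite{BS59}
\begin{equation}\label{eq:Sg}
 S(\mathbf g)=\Texp\Big(\ri\sum_i e_i\int\rd^4x\,g_i(x)\cL_i(x)\Big)
\end{equation}
is then a formal power series whose coefficients are operators in the Fock space. Let $g_i(0)=1$ and let $\mathbf g_\epsilon$ consist of the functions $g_i(\epsilon x)$. The \emph{strong adiabatic limit} is
\begin{equation}\label{eq:strong}
 S\Psi=\lim_{\epsilon\searrow0}S(\mathbf g_\epsilon)\Psi .
\end{equation}
One requires each coefficient to converge in norm, for $\Psi$ in a dense domain, to a vector that does not depend on the $g_i$. The \emph{weak adiabatic limit} is the corresponding limit of the vacuum expectation values of the interacting fields.

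Epstein and Glaser established both limits for purely massive theories \cite{EG73,EG76}. With massless particles, the weak limit was obtained by Blanchard and Seneor \cite{BS75} for quantum electrodynamics (QED) and the $\varphi^4$ theory, and by Duch \cite{Duc18} for a general class of renormalizable models. For the scattering matrix itself, the closest result known to us is also due to Duch \cite{Duc21}. He proved that the matrix elements of a Dollard-modified scattering matrix converge, in QED and in a scalar model, up to the second order.

Our main result is that the limit \eqref{eq:strong} exists in every order for all models built from massless scalar fields, spinor fields and Maxwell field strengths such that
\[
 \dim(\cL_i)>4\quad\text{for all } i,
\]
where $\dim$ is the canonical dimension. The time-ordered products need only have the standard normalization of massless theories. More precisely, we prove the following.
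\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The limit \eqref{eq:strong} exists on a dense invariant domain $\cD$, and the error is bounded by a positive power of $\epsilon$ (Theorem \ref{thm:main}). The wave functions in $\cD$ need not vanish at soft or collinear momenta.
\item The series $S$ is unitary and Poincar\'e invariant. It acts trivially on the vacuum and on the one-particle states (Theorem \ref{thm:S}).
\item The interacting fields and their time-ordered products converge strongly on $\cD$ (Theorem \ref{thm:fields}).
\item If vertices of dimension $4$ are also present, as in the massless $\varphi^4$ and Yukawa theories, then each coefficient of $S(\mathbf g_\epsilon)\Psi$ is $O(\epsilon^{-\eta})$ for every $\eta>0$ (Theorem \ref{thm:bound}).
\end{enumerate}
Admissible vertices in (1)--(3) include $\varphi^5$, $\varphi_a\varphi_b\,\partial\varphi_c\cdot\partial\varphi_d$, $(\overline\psi\gamma^\mu\psi)^2$ and $(F_{\mu\nu}F^{\mu\nu})^2$. Cubic vertices such as $\varphi F_{\mu\nu}\tilde F^{\mu\nu}$ and $\overline\psi\sigma^{\mu\nu}\psi F_{\mu\nu}$ are also allowed. The threshold $4$ is sharp, since the limit does not exist for $\varphi^4$.

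The scheme of the proof comes from \cite{Duc18}, which in turn builds on \cite{BS75}. There one assigns to a distribution an index that measures its IR behavior up to an arbitrarily small loss. One then shows that the index survives the two steps of the EG induction, the product and the splitting. The indices of \cite{Duc18} describe vacuum expectation values near zero momentum. We use instead an index defined by operator norms, which describes the behavior near the whole light cone. The main new ingredient is the splitting theorem for this index.

Several tools are borrowed from elsewhere. Lorentz rescaling and the separation of transversal from nearly parallel waves are standard in Fourier restriction theory \cite{Wol01,BG11}. Bounds on sums of translates of localized operators were used by Buchholz \cite{Buc90}. The use of distinct velocities to obtain rapid decay goes back to Hepp \cite{Hep65}.

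The paper is organized as follows. Section \ref{sec:EG} fixes the framework. Section \ref{sec:existence} contains the proof of the existence of the strong adiabatic limit, which is outlined in Section \ref{sec:idea}. Sections \ref{sec:S} and \ref{sec:fields} treat the properties of the scattering matrix and the interacting fields. Appendix \ref{sec:phi4} shows what goes wrong for $\varphi^4$.

The metric has signature $(+---)$, and $p^2=p\cdot p$. By $|\cdot|$ we denote the Euclidean norm, and $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. We write $p\preceq q$ if $q-p$ lies in the closed future cone $\overline V^+$. We set $u=(1,0,0,0)$, $p^\pm=p^0\pm p^3$, $p^\perp=(p^1,p^2)$ and $\tilde f(q)=\int\rd x\,\re^{\ri q\cdot x}f(x)$. For a test function $F$ we put $F_\epsilon(x)=F(\epsilon x)$. The symbol $\|F\|$ stands for a continuous Schwartz seminorm, which may change from one occurrence to the next, and $\lesssim$ means an inequality up to a constant. We fix two smooth cutoffs with values in $[0,1]$. The function $\theta$, on any Euclidean space, equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. The function $\sigma$, on $\R$, equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$.

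\section{Epstein--Glaser approach}\label{sec:EG}

This section recalls the properties of the free fields and of the time-ordered products that we need, and derives two elementary estimates. A fuller account of the framework is given in \cite{EG73} and \cite[Sect.~2]{Duc18}.

\subsection{Free fields and domain $\cD$}\label{sec:free}

We fix finitely many free massless fields. Each is a scalar field, a Weyl or Dirac field, or a Maxwell field strength. Their canonical dimensions are $1$, $\frac32$ and $2$, and every derivative adds $1$. The components of these fields, of their adjoints and of their derivatives are called \emph{generators}. They act in a Fock space $\cH=\bigoplus_l\cH_l$ with vacuum $\Omega$. The inner product is positive definite and Poincar\'e invariant, which is why vector potentials are not admitted.

We realize the one-particle space as the set of $\psi\in L^2(\R^3,\C^r)$ with $\pi(\vec p)\psi(\vec p)=\psi(\vec p)$, where $\pi(\vec p)$ is an orthogonal projection. With $p=(|\vec p|,\vec p)$, every generator has the form
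\begin{equation}
 A(x)=a^*(\re^{\ri p\cdot x}v)+a(\re^{\ri p\cdot x}v'),
\end{equation}
and a Lorentz transformation acts by $\psi(p)\mapsto w(\Lambda,p)\psi(\Lambda^{-1}p)$. The functions $\pi,w,v,v'$ are smooth for $\vec p\ne0$. The first two are homogeneous of degree $0$, and the last two are homogeneous of degree $\dim(A)-\frac32\ge-\frac12$. This realization is obtained by taking, for each free field, the square root of the matrix of its two-point functions on the light cone. The matrix has constant rank by Lorentz covariance, so the square root is smooth.

The translations are $U(a)=\re^{\ri P\cdot a}$, and $H=P^0$. The dilations are unitarily represented as well. Let $\tau=\lambda\Lambda$, where $\lambda>0$ and $\Lambda$ is a proper orthochronous Lorentz transformation. There is a second-quantized unitary $U(\tau)$, defined up to a sign on fermionic states, such that $U(\tau)B(x)U(\tau)^*=\lambda^{\dim(B)}B(\tau x)$ for scalar Wick polynomials $B$ of definite dimension. It maps states of momentum $P$ to states of momentum
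\[
 P_\tau:=\lambda^{-1}\Lambda P .
\]

We regard the component $\Psi_l\in\cH_l$ of a vector $\Psi$ as a function on $\R^{3l}$, and we denote the Laplacian on $\R^{3l}$ by $\Delta$. For $s\in[0,\frac12]$ and $j\in\N_0$ set
\begin{equation}
 \|\Psi\|_{s,j}^2:=\sum_l\|(1-\Delta)^{s/2}\Psi_l\|^2+\|(1+H)^j\Psi\|^2 .
\end{equation}
Let $\cD^s$ be the space of vectors with finitely many particles such that $\|\Psi\|_{s,j}<\infty$ for all $j$. Our domain is
\begin{equation}
 \cD:=\bigcup_{0<s\le1/2}\cD^s .
\end{equation}
It is Poincar\'e invariant. Indeed, the transformations above are bounded on $L^2$ and, by Hardy's inequality, on the Sobolev space $W^1$, hence also on the intermediate Sobolev spaces $W^s$. By Lemma \ref{lem:apriori} below, $\cD$ contains the usual domain $\cD_{\rm EG}$ generated from $\Omega$ by smeared products of free fields. We write $L(\cD)$ for the linear maps $\cD\to\cD$.

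\subsection{Wick distributions and their symbols}

\begin{dfn}
A \emph{Wick distribution} $K(x)$, $x=(x_1,\dots,x_n)$, is a finite sum of terms
\[
 t(x)\,{:}A_1(x_{\nu(1)})\cdots A_d(x_{\nu(d)}){:}\,,
\]
where $t\in\cS'(\R^{4n})$ is translationally invariant, the $A_i$ are generators and $\nu(i)\in\{1,\dots,n\}$. We write $K(F)=\int\rd x\,K(x)F(x)$.
\end{dfn}

Wick distributions are operator-valued tempered distributions on $\cD_{\rm EG}$. The product $K'(x')K''(x'')$ of two of them is again a Wick distribution; see \cite{EG73} or \cite[Sect.~2.3]{Duc18}.

Expand $K(F)$ into normally ordered monomials with $l$ creation and $l'$ annihilation operators. The graded-symmetric kernel of such a monomial defines an operator $K_{ll'}(F)$ from $\cH_{l'}$ to $\cH_l$. On $\cH_m$ we have
\begin{equation}\label{eq:spect}
 K(F)=\sum_{l}\sum_{l'\le m}c_{ll'm}\,\Sym\big(K_{ll'}(F)\otimes1_{m-l'}\big),
\end{equation}
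where $\Sym$ is the graded symmetrization and the $c_{ll'm}>0$ are combinatorial factors. The $m-l'$ untouched particles are called spectators. The \emph{symbol} $\hat K(F)$ is the operator in $\cH$ whose blocks are the finitely many $K_{ll'}(F)$. It thus describes $K(F)$ without spectators. Passing to the symbol commutes with conjugation by $U(a)$ and $U(\tau)$.

The kernel of $K_{ll'}(F)$ is a finite sum of terms
\begin{equation}\label{eq:kernel}
 \widetilde{tF}(q_1,\dots,q_n)\;\bigotimes_{i=1}^lv_i(\vec p_i)\otimes\bigotimes_{i=1}^{l'}\overline{v'_i(\vec k_i)} ,
\end{equation}
where $q_i$ is the sum of the momenta $p$ created at $x_i$ minus the sum of the momenta $k$ annihilated there. Since $t$ is tempered and translationally invariant, for all $\alpha$ and $N$ we have
\begin{equation}\label{eq:tF}
 |\partial^\alpha\widetilde{tF}(q)|\le\|F\|\,\jb{q}^{d_0}\,\jb{q_1+\dots+q_n}^{-N},
\end{equation}
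where $d_0$ depends only on $t$. If $N=0$ and $F$ is supported in a fixed compact set, the seminorm may be taken to be $c_\alpha\|F\|_{C^{d_0}}$.

\begin{lem}\label{lem:apriori}
Let $K$ be a Wick distribution, $s\in[0,\frac12]$ and $j,m\in\N_0$. There exist $j'$ and a seminorm such that
\[
 \|K(F)\Psi\|_{s/2,j}+\|\hat K(F)\Psi\|_{s/2,j}\le\|F\|\,\|\Psi\|_{s,j'}
\]
for all $\Psi\in\cD^s$ with at most $m$ particles.
\end{lem}
\begin{proof}
Let $E_p$ and $E_k$ be the total created and annihilated energies in \eqref{eq:kernel}. Then $|q|\lesssim E_p+E_k$ and $\jb{E_p}\lesssim\jb{E_k}\jb{q_1+\dots+q_n}$. For large $N$ the function $\bigotimes_i\jb{\vec p_i}^{-N}v_i(\vec p_i)$ belongs to $W^{1/2}$, because the singularities of the $v_i$ have degree at least $-\frac12$. By \eqref{eq:tF} the function $\prod_i\jb{\vec p_i}^{N}\,\widetilde{tF}(q)$ is bounded and Lipschitz in the $\vec p_i$, with constants at most $\|F\|\jb{E_k}^{c}$. The $v'_i$ are locally square integrable. Hence, for large $j''$, the operators
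\[
 (1+H)^jK_{ll'}(F)(1+H)^{-j''},\qquad(1-\Delta)^{1/4}K_{ll'}(F)(1+H)^{-j''}
\]
have Hilbert--Schmidt norms at most $\|F\|$.

In view of \eqref{eq:spect} it remains to control the regularity in the spectator variables. Their Laplacian $\Delta'$ commutes with $K_{ll'}(F)\otimes1$ and with $E_k$, and
\[
 \|(1-\Delta')^{s/4}(1+E_k)^{j''}\Psi\|^2\le\|(1-\Delta')^{s/2}\Psi\|\,\|(1+E_k)^{2j''}\Psi\| . \qedhere
\]
\end{proof}

Thus $K(F)$ leaves $\cD^0$ and $\cD$ invariant. Identities valid on $\cD_{\rm EG}$ extend to $\cD^0$ by continuity in the norms $\|\cdot\|_{0,j}$.

Let $\Pi(M,\mu)$ be the spectral projection of $P$ onto the set
\[
 \{P:\ P^0\le M,\ P^2\le\mu^2\}.
\]

\begin{lem}\label{lem:symbol}
Consider, for vectors $\Psi$ with at most $m$ particles, an estimate of one of the forms
\[
 \|X\Psi\|\le c\,\|\Psi\|_{s,j}\quad(\Psi\in\cD^s),\qquad\qquad
 \|X\Psi\|\le c\,\|\Psi\|\quad(\Psi\in\Ran\Pi(M,\mu)).
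\]
If it holds for one of the operators $X=K(F)$ and $X=\hat K(F)$, then it holds for the other, with $c$ multiplied by a constant that depends only on $K$ and $m$.
\end{lem}
\begin{proof}
Both estimates pass from $K_{ll'}(F)$ to $K_{ll'}(F)\otimes1$. To see this, fix the spectator momenta, apply the estimate, square it and integrate over these momenta. For the second estimate one uses that removing particles increases neither the total energy nor the invariant mass. So by \eqref{eq:spect} the estimate for $\hat K(F)$ implies the one for $K(F)$. Conversely, by \eqref{eq:spect} the block of $K(F)$ from $\cH_{l'}$ to $\cH_l$ is $c_{ll'l'}K_{ll'}(F)$ plus terms containing $K_{l-i,l'-i}(F)$ with $i\ge1$. Induction on $l'$ gives the claim.
\end{proof}

\subsection{Time-ordered products}\label{sec:T}

The time-ordered products $\T(B_1(x_1),\dots,B_n(x_n))$ depend multilinearly on polynomials $B_1,\dots,B_n$ in the generators. We use only the following properties.
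\begin{enumerate}[label=\textbf{A.\arabic*},leftmargin=*]
\item\label{a1} They are Wick distributions, and $\T(B(x))={:}B(x){:}$.
\item\label{a2} They are graded-symmetric and causal: on the open set where $x_i\notin x_j-\overline V^+$ for all $i\le k<j$, the product $\T(B_1(x_1),\dots,B_n(x_n))$ equals
\[
 \T(B_1(x_1),\dots,B_k(x_k))\,\T(B_{k+1}(x_{k+1}),\dots,B_n(x_n)).
\]
\item\label{a3} They are Poincar\'e covariant.
\item\label{a4} They are unitary: $S(\mathbf g)^*=S(\mathbf g)^{-1}$ for hermitian bosonic $\cL_i$ and real $g_i$.
\item\label{a5} They scale almost homogeneously: if the $B_i$ have definite dimensions, then
\[
 \lambda^{-\sum_i\dim(B_i)}\,U(\lambda)\T(B_1(x_1/\lambda),\dots,B_n(x_n/\lambda))U(\lambda)^*
\]
is a polynomial in $\log\lambda$.
\end{enumerate}
Time-ordered products of massless fields with all these properties exist. See \cite{EG73,BF00} for the construction, \cite{HW02,DF04} for \ref{a5}, and \cite[Sect.~4]{Duc18} for the compatibility of the conditions. Condition \ref{a5} is usually stated for vacuum expectation values, and the form above follows from the Wick expansion. Our results hold for every choice of the time-ordered products that satisfies \ref{a1}--\ref{a5}.

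A \emph{vertex} is a hermitian, bosonic, Lorentz scalar polynomial of definite dimension. A model may have infinitely many vertices, since each coefficient of \eqref{eq:Sg} involves only finitely many. For vertices $\cL_1,\dots,\cL_n$, not necessarily distinct, and $I\subset\{1,\dots,n\}$ we write $\T_I$ for the time-ordered product of the $\cL_i(x_i)$ with $i\in I$.

\begin{dfn}
A Wick distribution $K$ in $n$ variables is \emph{covariant of degree} $\delta$ if for all $\tau=\lambda\Lambda$
\[
 K^\tau(x):=\lambda^{-4n-\delta}\,U(\tau)K(\tau^{-1}x)U(\tau)^*=\sum_{i=0}^{i_0}(\log\lambda)^iK_i(x),
\]
where the $K_i$ do not depend on $\tau$.
\end{dfn}

By \ref{a3} and \ref{a5}, $\T_I$ is covariant of degree $\sum_{i\in I}(\dim(\cL_i)-4)$. A change of variables gives
\begin{equation}\label{eq:cov}
 \hat K(F\circ\tau)=\lambda^\delta\sum_i(\log\lambda)^i\,U(\tau)^*\hat K_i(F)U(\tau).
\end{equation}
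By polynomial interpolation, each $K_i$ is a linear combination of finitely many dilated distributions $K^{\lambda}$. In particular, it is a Wick distribution and is covariant of degree $\delta$.

We use causality through the partition of unity introduced by Stora (see \cite{BF00}). Let
\[
 \xi=\xi(x):=(x_1-x_n,\dots,x_{n-1}-x_n),
\]
with $\xi=0$ if $n=1$. For a nonempty proper subset $I$ of $\{1,\dots,n\}$, let $\cO_I$ be the set where $x_i\notin x_j-\overline V^+$ for all $i\in I$ and $j\notin I$. These sets are open cones in the variable $\xi$. They cover $\{\xi\ne0\}$: choose a frame in which the times of the points are not all equal, and let $I$ label the latest points. Hence there is a smooth partition of unity $\chi_I(\xi)$ on $\{\xi\ne0\}$ which is homogeneous of degree $0$ and subordinate to the $\cO_I$. If $F$ vanishes for $|\xi|<r$ with some $r>0$, then $\chi_IF\in\cS(\R^{4n})$, and \ref{a2} gives
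\begin{equation}\label{eq:causal}
 \T_{\{1,\dots,n\}}(F)=\sum_I(\T_I\T_{I^c})(\chi_IF).
\end{equation}

\section{Existence of strong adiabatic limit}\label{sec:existence}

Each coefficient of $S(\mathbf g_\epsilon)$ is a multiple of $K(F_\epsilon)$, where $K$ is a time-ordered product of vertices and $F$ is a tensor product of switching functions. In this section we show that $K(F_\epsilon)\Psi$ converges for every $F\in\cS(\R^{4n})$ and that the limit depends on $F$ only through $F(0)$. Sections \ref{sec:math}--\ref{sec:split} establish a bound on these operators. Sections \ref{sec:regular} and \ref{sec:proof} turn the bound into convergence.

\subsection{Idea of proof}\label{sec:idea}

By \eqref{eq:cov}, the adiabatic limit of $K$ is equivalent to the high-energy limit of $K(F)$ with $F$ fixed. We shall prove that, up to an arbitrarily small power of the energy, $\hat K(F)$ grows only like the invariant mass to the power $\delta$. Such bounds multiply when operators are composed. By \eqref{eq:causal} and induction on $n$, the bound therefore holds when $F$ vanishes near the diagonal $\xi=0$. The task is to extend it across the diagonal.

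A decomposition into small cubes in a fixed Lorentz frame does not suffice. A cluster of nearly collinear particles stays together while it crosses many cubes, so the contributions of these cubes add up coherently. We therefore let the decomposition depend on the total momentum $Q$ of the particles. We first shrink the cells in all directions except the light ray along which the cluster moves. The cluster meets only a bounded number of such cells. Once we have reached the rest frame of $Q$, we shrink the cells isotropically. In that frame two of the particles move in different directions, so again they meet in only a bounded number of cells. Every cell is the image of a unit cell under a boost and a dilation, so the inductive bound applies to it. The number of steps is logarithmic in $Q^0$.

For $\delta>0$ the bound shows that soft and collinear configurations, which have small invariant mass, contribute little. In the remaining configurations the particles separate, and they cannot all take part in one localized process far from the origin. This gives the convergence.

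\subsection{Mathematical preliminaries}\label{sec:math}

We collect five standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f1} We say that $F$ has \emph{transfer} at most $r$ if $\tilde F(q)=0$ for $|q_1+\dots+q_n|>r$. By translational covariance, $K(F)$ and $\hat K(F)$ then change the total momentum by a vector of length at most $r$. A dyadic partition of unity in $q_1+\dots+q_n$ decomposes any $F$ as $\sum_{j\ge0}F^{(j)}$. Here $F^{(j)}$ has transfer at most $2^j$, and each of its seminorms is at most $2^{-Nj}\|F\|$ for any given $N$.

\item\label{f2} \emph{Kernel theorem.} Let $X$ be a continuous linear map from $\cS(\R^{N'+N''})$ to a normed space. If $\|X(F'\otimes F'')\|\le c\,\|F'\|\|F''\|$, then $\|X(F)\|\le c\,\|F\|$. The last seminorm depends only on the first two.

\item\label{f3} \emph{Non-stationary phase.} Let $f$ be smooth with compact support, let $\phi$ be real and smooth near $\supp f$, and let $\rho\ge1$. Suppose that on $\supp f$ we have $|\nabla\phi|\ge z>0$ and $|\partial^\alpha\nabla\phi|\le c_\alpha z\rho^{|\alpha|}$ for $|\alpha|\ge1$. Repeated integration by parts along $\nabla\phi/|\nabla\phi|^2$ gives, for every $N$,
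\[
 \Big|\int\re^{\ri\phi}f\Big|\lesssim z^{-N}\sum_{|\alpha|\le N}\rho^{N-|\alpha|}\|\partial^\alpha f\|_{L^1}.
\]

\item\label{f4} \emph{Cotlar--Stein lemma} \cite[Ch.~VII]{Stein}. If a finite family of bounded operators satisfies $\sum_{a'}\|B_a^*B_{a'}\|^{1/2}\le c$ and $\sum_{a'}\|B_aB_{a'}^*\|^{1/2}\le c$ for all $a$, then $\|\sum_aB_a\|\le c$.

\item\label{f5} The gradient of $p\cdot z$ with respect to $\vec p$ is $z^0\omega-\vec z$, where $\omega=\vec p/|\vec p|$. For unit vectors $\omega,\omega'$ and $z\in\R^4$,
\[
 |z^0\omega-\vec z|+|z^0\omega'-\vec z|\ge\tfrac13|\omega-\omega'|\,|z| .
\]
Indeed, the left side is at least $|\omega-\omega'||z^0|$ and at least $2(|\vec z|-|z^0|)$.
\end{enumerate}

The next lemma makes precise the statement that the particles meet only a few cells. Let $\mathbb L$ be the lattice of all $a\in\R^4$ such that $a^+,a^-,a^1,a^2$ are integers.

\begin{lem}\label{lem:orth}
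Let $K$ be a Wick distribution, $M\ge1$ and $Z\subset\mathbb L$ finite. Let $G_a$, $a\in Z$, be test functions supported in a fixed compact set. Let $\chi\in C^\infty(\R^4)$ be real, with $|\partial^\alpha\chi|\le c_\alpha$ for all $\alpha$ and $P^0\le9M$ on $\supp\chi$. Assume one of the following conditions:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $P^+\ge M/4$ on $\supp\chi$, and $a^+$ is the same for all $a\in Z$;
\item $P^2\ge M^2/4$ on $\supp\chi$.
\end{enumerate}
Set $B_a=U(a)\chi(P)\hat K(G_a)\chi(P)U(a)^*$. Then for every $\eta>0$
\[
 \Big\|\sum_{a\in Z}B_a\Big\|\lesssim M^\eta\sup_a\|B_a\|+\sup_a\|G_a\| .
\]
The constant and the seminorm depend only on $K$, $\eta$, the compact set and the $c_\alpha$.
\end{lem}
\begin{proof}
We claim that for $a\ne a'$ and every $N$
\begin{equation}\label{eq:decay}
 \|B_a^*B_{a'}\|+\|B_aB_{a'}^*\|\le c'_N\,M^{c}\,|a-a'|^{-N}\,\|G_a\|_{C^{d_0}}\|G_{a'}\|_{C^{d_0}},
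\end{equation}
where $c$ and $d_0$ do not depend on $N$. The lemma then follows from \ref{f4}. There are $O(M^\eta)$ points $a'$ with $|a-a'|\le M^{\eta/4}$, and for them we use the trivial bound by $\sup\|B_a\|$. For the others we use \eqref{eq:decay}, with $N$ so large that the factor $M^c$ is compensated.

We estimate $B_a^*B_{a'}$. The other product is treated in the same way, with the created and annihilated particles interchanged. Put $z=a'-a$. Up to unitary factors, $B_a^*B_{a'}$ is
\[
 \chi(P)\,\hat K(G_a)^*\,\chi(P)^2\,\re^{\ri P\cdot z}\,\hat K(G_{a'})\,\chi(P).
\]
Its kernel, at external momenta $k$ and $k'$, is a finite sum of integrals over $\vec p_1,\dots,\vec p_l$. The integrand is the product of two factors \eqref{eq:kernel}, one of them conjugated, with $\chi(P)^2\re^{\ri P\cdot z}$, where $P=p_1+\dots+p_l$. All energies are at most $9M$. Write $\omega_i=\vec p_i/|\vec p_i|$.

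In case (1) we have $l\ge1$, and $p_i^+\ge M/(4l)$ for some $i$. Insert the partition of unity
\[
 \zeta_i=\sigma(2lp_i^+/M)\Big/\sum_{i'}\sigma(2lp_{i'}^+/M).
\]
On the support of the $i$-th term, $|\vec p_i|\gtrsim M$ and $1+\omega_i^3=p_i^+/|\vec p_i|\gtrsim1$. Since $z^+=0$, the third component of the gradient $z^0\omega_i-\vec z$ is $z^0(1+\omega^3_i)$. Its transverse part has length at least $|z^\perp|-|z^0|$. So the gradient of the phase in $\vec p_i$ has length $\gtrsim|z|$.

In case (2) we have $l\ge2$, and $p_i\cdot p_j\ge M^2/(4l^2)$ for some $i\ne j$. Insert the partition of unity
\[
 \zeta_{ij}=\sigma(2l^2p_i\cdot p_j/M^2)\Big/\sum_{i'\ne j'}\sigma(2l^2p_{i'}\cdot p_{j'}/M^2).
\]
Recall that $p_i\cdot p_j=\frac12|\vec p_i||\vec p_j||\omega_i-\omega_j|^2$. On the support of the $(i,j)$-th term we therefore have $|\vec p_i|,|\vec p_j|\gtrsim M$ and $|\omega_i-\omega_j|\gtrsim1$. By \ref{f5} the gradient of the phase in $(\vec p_i,\vec p_j)$ has length $\gtrsim|z|$.

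In both cases we apply \ref{f3} with $\rho=1$ in the selected one or two momenta, keeping the others fixed. The selected momenta are bounded away from zero. Hence the higher derivatives of the phase are $O(|z|)$, and the derivatives of $\chi(P)$ and of the partition of unity are bounded uniformly in $M$. By \eqref{eq:tF} with $N=0$, each derivative of the amplitude is bounded by a constant times
\[
 M^{c}\,\|G_a\|_{C^{d_0}}\|G_{a'}\|_{C^{d_0}}\prod_i|\vec p_i|^{-1}\prod_i|\vec k_i|^{-1/2}\prod_i|\vec k'_i|^{-1/2},
\]
where $c$ does not depend on the order of the derivative. Integrating over the $\vec p_i$ and taking the Hilbert--Schmidt norm costs a further fixed power of $M$. This proves \eqref{eq:decay}.
\end{proof}

\subsection{Product}

\begin{dfn}[Mass index]\label{def:index}
A Wick distribution $K$ has \emph{mass index} $\delta\ge0$ if for every $\eta>0$ there is a seminorm such that
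\begin{equation}\label{eq:index}
 \|\hat K(F)\,\Pi(M,\mu)\|\le\|F\|\,\mu^\delta M^\eta\qquad\text{for all }\ \mu^2\ge M\ge1
\end{equation}
and all $F\in\cS(\R^{4n})$. It has mass index $\delta$ \emph{off the diagonal} if, for every $r>0$, the same holds for all $F$ that vanish for $|\xi|<r$. In this case the seminorm may depend on $r$.
\end{dfn}

The restriction $\mu^2\ge M$ reflects the fact that a momentum transfer of order $1$ can change $P^2$ by an amount of order $P^0$.

\begin{thm}\label{thm:product}
If $K'$ and $K''$ have mass indices $\delta'$ and $\delta''$, then $K'(x')K''(x'')$ has mass index $\delta'+\delta''$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:symbol} we may work with the operators on vectors with a bounded number of particles, instead of the symbols. By \ref{f2} it suffices to consider $F=F'\otimes F''$. Decompose $F''$ as in \ref{f1}. Let $P\in\overline V^+$ with $P^0\le M$ and $P^2\le\mu^2$, and let $|q|\le2^j$. Since $\mu^2\ge M\ge1$,
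\[
 (P+q)^0\le 2^{j+1}M,\qquad(P+q)^2\le\mu^2+3\cdot2^jM+4^j\le9\cdot4^j\mu^2 .
\]
So $K''(F''^{(j)})$ maps $\Ran\Pi(M,\mu)$ into $\Ran\Pi(2^{j+1}M,3\cdot2^j\mu)$. For $\Psi\in\Ran\Pi(M,\mu)$ this gives
\[
 \|K'(F')K''(F'')\Psi\|\lesssim\sum_{j\ge0}2^{j(\delta'+\eta)}\|F'\|\,\|F''^{(j)}\|\,\mu^{\delta'+\delta''}M^{2\eta}\,\|\Psi\| .
\]
The sum converges by \ref{f1}.
\end{proof}

\subsection{Splitting}\label{sec:split}

In the form of the EG induction that we use, the splitting step is the extension of a distribution to the diagonal.

\begin{thm}\label{thm:split}
Let the Wick distribution $K$ be covariant of degree $\delta\ge0$. If $K$ has mass index $\delta$ off the diagonal, then it has mass index $\delta$.
\end{thm}
\begin{proof}
A fixed dilation changes $M$, $\mu$, $r$ and the seminorms in Definition \ref{def:index} only by constant factors. Hence every $K^\lambda$, and so every $K_i$ in \eqref{eq:cov}, satisfies the hypotheses of the theorem.

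\emph{Step 1: reduction to bounded transfer.} Suppose that \eqref{eq:index} has been proved, for all $K$ satisfying the hypotheses, when $F$ has transfer at most $1$. For general $F$ write $F^{(j)}(x)=G_j(2^jx)$, with $F^{(j)}$ as in \ref{f1}. Then $G_j$ has transfer at most $1$, and its seminorms still decrease faster than any power of $2^{-j}$. By \eqref{eq:cov},
\[
 \|\hat K(F^{(j)})\Pi(M,\mu)\|\lesssim2^{j\delta}(1+j)^{i_0}\sum_i\|\hat K_i(G_j)\Pi(2^{-j}M,2^{-j}\mu)\| .
\]
We enlarge the last projection to $\Pi(M,\mu)$ and sum over $j$. This gives \eqref{eq:index} for $F$.

\emph{Step 2: localization of the total momentum.} Let $E_Q$ be the spectral projection of $P$ onto $\{|P-Q|\le4\}$. We claim that it suffices to prove, for all $F\in\cS(\R^{4n})$,
\begin{equation}\label{eq:cell}
 \|E_Q\hat K(F)E_Q\|\le\|F\|\,(Q^2)^{\delta/2}(Q^0)^\eta\qquad\text{for all }Q\succeq u .
\end{equation}
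Indeed, let $F$ have transfer at most $1$, and divide $\R^4$ into unit cubes. In each cube that meets $\{P\in\overline V^+:P^0\le M,\ P^2\le\mu^2\}$ choose a point $P_*$ of this set, and put $Q=P_*+u$. Then $Q^0\le2M$ and $Q^2\le4\mu^2$. The vectors with momentum in the cube, and their images under $\hat K(F)$, lie in $\Ran E_Q$. The cubes are disjoint and the balls $\{|P-Q|\le4\}$ have bounded overlap. So $\|\hat K(F)\Pi(M,\mu)\|$ is bounded by a constant times the supremum of \eqref{eq:cell} over these $Q$.

By rotational covariance we may assume that $Q^\perp=0$ and $Q^+\ge Q^-\ge1$. If $Q^+<40$, then \eqref{eq:cell} follows from Lemma \ref{lem:apriori}. From now on $Q^+\ge40$, and no constant depends on $Q$.

\emph{Step 3: a chain of frames.} For $b_+\ge b_-\ge1$ let $\tau$ multiply $x^-$ by $b_+$, $x^+$ by $b_-$ and $x^\perp$ by $\lambda=(b_+b_-)^{1/2}$. This map is $\lambda$ times a boost, and
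\[
 (P_\tau)^\pm=P^\pm/b_\pm,\qquad(P_\tau)^\perp=P^\perp/\lambda .
\]
Both $\tau^{-1}$ and $P\mapsto P_\tau$ have Euclidean norm $1/b_-\le1$.

Choose maps $1=\tau_0,\tau_1,\dots,\tau_J$ of this form as follows. First keep $b_-=1$ and raise $b_+$ from $1$ to $Q^+/Q^-$. If $Q^-<40$, stop there. Otherwise continue with the ratio $b_+/b_-=Q^+/Q^-$ fixed, until $b_\pm=Q^\pm$. In each step multiply $b_+$ and $b_-$ by factors in $[1,2]$. This can be done with $J\lesssim\log Q^0$.

Let $\lambda_j$ be the dilation factor of $\tau_j$, and put $Q_j=Q_{\tau_j}$ and $M_j=Q_j^+$. Then
\begin{equation}\label{eq:Qj}
 Q_j\succeq u,\qquad\lambda_j^2Q_j^2=Q^2,\qquad Q_j^0\le M_j\le2Q^0,\qquad1\le\lambda_j\le2Q^0,\qquad|Q_J|\le40 .
\end{equation}
Let $|P-Q|\le4$. Then $|P_{\tau_j}-Q_j|\le4$, and we distinguish two cases.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $b_-=1$, then $(P_{\tau_j})^+\ge M_j/2$, because $P^+\ge Q^+-4\sqrt2\ge Q^+/2$.
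\item If $b_->1$, then $Q_j=M_ju$ with $M_j=Q^-/b_-$, and $|P_{\tau_j}-Q_j|\le4/b_-\le M_j/10$. Hence $(P_{\tau_j})^2\ge M_j^2/2$.
\end{enumerate}
In these two cases define, respectively,
\[
 \chi_j(P)=\theta\big(\tfrac14(P-Q_j)\big)\,\sigma(P^+/M_j),\qquad
 \chi_j(P)=\theta\big(\tfrac14(P-Q_j)\big)\,\sigma(P^2/M_j^2).
\]
Then
\begin{equation}\label{eq:chi}
 U(\tau_j)E_Q=\chi_j(P)U(\tau_j)E_Q .
\end{equation}
The function $\chi_j$ satisfies the assumptions of the corresponding case of Lemma \ref{lem:orth}, with $M=M_j$ and uniform constants $c_\alpha$. On its support $P\preceq Q_j+12u\preceq13Q_j$. Therefore
\begin{equation}\label{eq:range}
 \Ran\chi_j(P)\subset\Ran\Pi\big(13Q_j^0,\,13(Q_j^2)^{1/2}\big).
\end{equation}
This projection is admissible in \eqref{eq:index}, because $Q_j\succeq u$ implies $Q_j^2\ge Q_j\cdot u=Q_j^0\ge1$.

\emph{Step 4: decomposition of the test function.} Set $\theta_j(\xi)=\theta(\xi)-\theta(\tau_{j+1}\tau_j^{-1}\xi)$ for $j<J$, and $\theta_J=\theta$. Then
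\[
 1=(1-\theta(\xi))+\sum_{j=0}^J\theta_j(\tau_j\xi).
\]
All $\theta_j$ vanish for $|\xi|\ge2$ and have uniformly bounded derivatives. For $j<J$ they also vanish for $|\xi|\le\frac12$. The function $(1-\theta(\xi))F$ obeys \eqref{eq:cell} by the off-diagonal hypothesis together with \eqref{eq:chi} and \eqref{eq:range} for $j=0$. It remains to treat $F_j(x):=F(x)\theta_j(\tau_j\xi)$.

Choose $\varrho\in C_c^\infty(\R^4)$ with $\sum_{a\in\mathbb L}\varrho(\cdot-a)=1$, and put
\[
 G_{j,a}(y)=F\big(\tau_j^{-1}(y+a)\big)\,\theta_j(\xi(y))\,\varrho(y_n).
\]
Here $a$ is added to each of the $n$ points. Then $F_j(x)=\sum_aG_{j,a}(\tau_jx-a)$, with convergence in $\cS(\R^{4n})$. The $G_{j,a}$ are supported in a fixed compact set. Since $\tau_j^{-1}$ is a contraction, each seminorm satisfies
\begin{equation}\label{eq:G}
 \|G_{j,a}\|\le\|F\|\,\jb{\tau_j^{-1}a}^{-2}.
\end{equation}
By \eqref{eq:cov}, \eqref{eq:Qj} and \eqref{eq:chi},
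\begin{equation}\label{eq:Fj}
 \|E_Q\hat K(F_j)E_Q\|\lesssim\lambda_j^\delta(\log Q^0)^{i_0}\sum_i\Big\|\sum_{a\in\mathbb L}U(a)\chi_j(P)\hat K_i(G_{j,a})\chi_j(P)U(a)^*\Big\| .
\end{equation}

\emph{Step 5: summation.} A single term of the sum over $a$ satisfies
\[
 \|\hat K_i(G_{j,a})\chi_j(P)\|\le\|G_{j,a}\|\,(Q_j^2)^{\delta/2}(Q^0)^\eta .
\]
For $j<J$ this follows from \eqref{eq:range} and the off-diagonal hypothesis for $K_i$. For $j=J$ it follows from Lemma \ref{lem:apriori}, because $|Q_J|\le40$ and $Q_J^2\ge1$.

In case (2) we apply Lemma \ref{lem:orth} to the finite partial sums over $\mathbb L$. In case (1) we apply it separately for each value of $a^+$. In that case $\tau_j$ does not change $x^+$, so \eqref{eq:G} supplies the summable factor $\jb{a^+}^{-2}$. In both cases the norm on the right side of \eqref{eq:Fj} is at most $\|F\|(Q_j^2)^{\delta/2}(Q^0)^{2\eta}$. Since $\lambda_j^2Q_j^2=Q^2$, summing over $j$ gives
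\[
 \|E_Q\hat K(F)E_Q\|\le\|F\|\,(Q^2)^{\delta/2}(Q^0)^{2\eta}(\log Q^0)^{i_0+1}.
\]
As $\eta>0$ is arbitrary, this proves \eqref{eq:cell}.
\end{proof}

We now combine the product and splitting theorems.

\begin{thm}\label{thm:bound}
Let $\cL_1,\dots,\cL_n$ be vertices of dimension at least $4$. Set $K=\T_{\{1,\dots,n\}}$ and $\delta=\sum_i(\dim(\cL_i)-4)$. Let $\eta>0$.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item $K$ has mass index $\delta$.
\item There is a seminorm such that, for all $\epsilon\in(0,1]$, $M\ge1$ and $\mu^2\ge\epsilon M$,
\[
 \|\hat K(F_\epsilon)\Pi(M,\mu)\|\le\|F\|\,\mu^\delta\,(M/\epsilon)^\eta .
\]
\item For all $j,m\in\N_0$ there exist $j'$ and a seminorm such that, for all $\epsilon\in(0,1]$ and all $\Psi\in\cD^0$ with at most $m$ particles,
\[
 \|K(F_\epsilon)\Psi\|_{0,j}\le\epsilon^{-\eta}\,\|F\|\,\|\Psi\|_{0,j'} .
\]
\end{enumerate}
\end{thm}
\begin{proof}
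We prove (A) by induction on $n$. For $n=1$ the off-diagonal condition is empty. For $n>1$ each product $\T_I\T_{I^c}$ has mass index $\delta$, by the inductive hypothesis and Theorem \ref{thm:product}. By \eqref{eq:causal}, $K$ has mass index $\delta$ off the diagonal. In both cases Theorem \ref{thm:split} applies.

The $K_i$ are linear combinations of fixed dilates of $K$, so they also have mass index $\delta$. By \eqref{eq:cov},
\[
 \|\hat K(F_\epsilon)\Pi(M,\mu)\|\le\epsilon^\delta\sum_i|\log\epsilon|^i\,\|\hat K_i(F)\Pi(M/\epsilon,\mu/\epsilon)\| .
\]
Since $(\mu/\epsilon)^2\ge M/\epsilon\ge1$, this proves (B).

The projection $\Pi(M,M)$ is the spectral projection onto $\{H\le M\}$. So (C) with $j=0$ follows from (B), Lemma \ref{lem:symbol} and a dyadic decomposition of $\Psi$ in energy. For $j>0$ we commute $H$ through the operator, using $[H,K(F_\epsilon)]=\ri\epsilon K(F'_\epsilon)$ with $F'=\sum_i\partial F/\partial x_i^0$.
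\end{proof}

\subsection{Regular distributions}\label{sec:regular}

In this subsection $K$ is a Wick distribution in which some variables may have been integrated with a fixed Schwartz function. The test function $F$ refers to the remaining variables. Lemma \ref{lem:apriori} still applies to $K(F)$. This generality is needed in Section \ref{sec:fields}.

\begin{dfn}\label{def:regular}
We call $K$ \emph{regular} if, for every $m$, the following estimates hold for all $\epsilon\in(0,1]$ and all $\Psi$ with at most $m$ particles.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{r1} For all $j$ and $\eta>0$ there exist $j'$ and a seminorm such that
\[
 \|K(F_\epsilon)\Psi\|_{0,j}\le\epsilon^{-\eta}\|F\|\|\Psi\|_{0,j'}\qquad(\Psi\in\cD^0).
\]
\item\label{r2} For every $s\in(0,\frac12]$ there exist $\kappa>0$, $j'$ and a seminorm such that, whenever $F(0)=0$,
\[
 \|K(F_\epsilon)\Psi\|\le\epsilon^{\kappa}\|F\|\|\Psi\|_{s,j'}\qquad(\Psi\in\cD^s).
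\]
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:limit}
Let $K$ be regular. There is an operator $K_\infty\in L(\cD)$ with the following property. For all $m$ and $s\in(0,\frac12]$ there exist $s',\kappa>0$ such that, for every $j$ and suitable $j'$,
\[
 \|K(F_\epsilon)\Psi-F(0)K_\infty\Psi\|_{s',j}\le\epsilon^\kappa\|F\|\|\Psi\|_{s,j'},\qquad
 \|K_\infty\Psi\|_{s',j}\lesssim\|\Psi\|_{s,j'}
\]
for all $F$, all $\epsilon\in(0,1]$ and all $\Psi\in\cD^s$ with at most $m$ particles.
\end{lem}
\begin{proof}
First let $F(0)=0$ and $\Phi=K(F_\epsilon)\Psi$. We omit the factors $\|F\|\|\Psi\|_{s,j'}$. By \ref{r2}, $\|\Phi\|\le\epsilon^{\kappa_0}$ for some $\kappa_0>0$. By \ref{r1} with $\eta=\kappa_0/2$,
\[
 \|(1+H)^j\Phi\|^2\le\|\Phi\|\,\|(1+H)^{2j}\Phi\|\le\epsilon^{\kappa_0/2}.
\]
By Lemma \ref{lem:apriori}, $\|\Phi\|_{s/2,0}\le\epsilon^{-c}$ for some $c$. Interpolation gives $\|\Phi\|_{\vartheta s/2,0}\lesssim\epsilon^{(1-\vartheta)\kappa_0-\vartheta c}$ for $\vartheta\in(0,1)$. The exponent is positive for small $\vartheta$. This proves the first estimate for $F(0)=0$, with $s'=\vartheta s/2$.

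Now fix $G$ with $G(0)=1$, and let $G'=\sum_{i,\mu}x_i^\mu\,\partial G/\partial x_i^\mu$. Then $G'(0)=0$ and
\[
 \epsilon\frac{\rd}{\rd\epsilon}K(G_\epsilon)\Psi=K(G'_\epsilon)\Psi .
\]
Integrating, we see that $K(G_\epsilon)\Psi$ converges in every norm $\|\cdot\|_{s',j}$ at the rate $\epsilon^\kappa$. Call the limit $K_\infty\Psi$. The second estimate follows by comparison with $K(G)\Psi$ and Lemma \ref{lem:apriori}. For general $F$ write $F=F(0)G+(F-F(0)G)$.
\end{proof}

\begin{lem}\label{lem:regprod}
If $K'$ and $K''$ are regular, then $K'(x')K''(x'')$ is regular and its limit is $K'_\infty K''_\infty$.
\end{lem}
\begin{proof}
For $F=F'\otimes F''$ the estimate \ref{r1} is immediate. Moreover,
\begin{align*}
 K'(F'_\epsilon)K''(F''_\epsilon)-F(0)K'_\infty K''_\infty
 ={}&\big(K'(F'_\epsilon)-F'(0)K'_\infty\big)K''(F''_\epsilon)\\
 &+F'(0)K'_\infty\big(K''(F''_\epsilon)-F''(0)K''_\infty\big).
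\end{align*}
Apply Lemma \ref{lem:limit} to $K''$ with the exponent $s$, and then to $K'$ with the resulting exponent $s'$. The right side, applied to $\Psi$, has norm at most $\epsilon^\kappa\|F'\|\|F''\|\|\Psi\|_{s,j'}$. By \ref{f2} both estimates extend to all $F$.
\end{proof}

\subsection{Proof of convergence}\label{sec:proof}

The existence of the limit is proved for the following class of models.

\begin{asm}\label{asm}
The free fields are those of Section \ref{sec:free}, the time-ordered products satisfy \ref{a1}--\ref{a5}, and every vertex has canonical dimension greater than $4$.
\end{asm}

\begin{thm}\label{thm:main}
Under Assumption \ref{asm}, every time-ordered product $K=\T(\cL_1(x_1),\dots,\cL_n(x_n))$ of vertices is regular. In particular, there is $K_\infty\in L(\cD)$ such that for every $\Psi\in\cD$ and $F\in\cS(\R^{4n})$
\[
 \|K(F_\epsilon)\Psi-F(0)K_\infty\Psi\|=O(\epsilon^\kappa),
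\]
where $\kappa>0$ does not depend on $F$. Thus the strong adiabatic limit \eqref{eq:strong} exists on $\cD$ in every order and is independent of the switching functions.
\end{thm}
\begin{proof}
By Lemma \ref{lem:limit} it suffices to prove regularity. Condition \ref{r1} is Theorem \ref{thm:bound}(C). We prove \ref{r2} by induction on $n$. By the inductive hypothesis and Lemma \ref{lem:regprod}, the products $\T_I\T_{I^c}$ in \eqref{eq:causal} are regular. For $n=1$ there are no such products.

By Lemma \ref{lem:symbol} it is enough to prove \ref{r2} for the symbol. The same lemma lets us use, for symbols, \ref{r1} with $j=0$ and the estimate \ref{r2} for $\T_I\T_{I^c}$. Let $F(0)=0$ and $\Psi\in\cD^s\cap\cH_l$. Put
\[
 R=\epsilon^{-\beta},
\]
where $\beta\in(0,\frac1{12}]$ will be fixed at the end. For $\epsilon$ bounded away from zero, \ref{r2} follows from \ref{r1}. So we may assume that $R$ is large. We split $\hat K(F_\epsilon)\Psi$ into five contributions. In their bounds we omit the factor $\|F\|\|\Psi\|_{s,j'}$.

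\emph{(a) Smoothing of the state.} Convolve $\Psi$, in each momentum, with a smooth mollifier supported in the ball of radius $1/R$. Multiply the result by $\prod_i\zeta(\vec k_i)\pi(\vec k_i)$, where $\zeta(\vec k)=\theta(2\vec k/R)(1-\theta(R\vec k))$. We obtain a vector $\Psi_R\in\cH_l$ with a smooth wave function supported in $\{R^{-1}\le|\vec k_i|\le R\text{ for all }i\}$. It satisfies
\[
 \|\partial^\alpha\Psi_R\|\lesssim R^{|\alpha|}\|\Psi\|,\qquad
 \|\Psi_R\|_{0,j}\lesssim\|\Psi\|_{0,j},\qquad
 \|\Psi-\Psi_R\|\lesssim R^{-s}\|\Psi\|_{s,1}.
\]
In the last bound, the small momenta are controlled by Hardy's inequality $\||\vec k_i|^{-s}\Psi\|\lesssim\|\Psi\|_{s,0}$. The Schwarz inequality now gives $\|\Psi-\Psi_R\|_{0,j}\lesssim R^{-s/2}\|\Psi\|_{s,2j+1}$. By \ref{r1},
\[
 \|\hat K(F_\epsilon)(\Psi-\Psi_R)\|\lesssim\epsilon^{-\eta}R^{-s/2}.
\]

\emph{(b) Small invariant mass.} Put $\Phi=\sigma(R^2P^2)\Psi_R$. Then $\Psi_R-\Phi\in\Ran\Pi(M,R^{-1})$ with $M=(l+1)R$. Since $\epsilon\le R^{-12}$ and $R$ is large, $R^{-2}\ge\epsilon M$. Theorem \ref{thm:bound}(B) gives
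\[
 \|\hat K(F_\epsilon)(\Psi_R-\Phi)\|\lesssim\epsilon^{-2\eta}R^{-\delta}.
\]
This is the place where $\delta>0$ is needed.

It remains to estimate $\hat K(F_\epsilon)\Phi$. The vector $\Phi$ vanishes unless $l\ge2$. It is supported in $\{P^2\ge R^{-2}/4\}$ and satisfies $\|\partial^\alpha\Phi\|\lesssim R^{3|\alpha|}\|\Psi\|$ and $\|\Phi\|_{0,j}\lesssim\|\Psi\|_{0,j}$. Write $F=F^{\rm c}+F^{\rm d}+F^{\rm e}$, where
\[
 F^{\rm c}=F\,\theta(Rx),\quad
 F^{\rm d}=F\,(1-\theta(Rx))(1-\theta(R^4\xi)),\quad
 F^{\rm e}=F\,(1-\theta(Rx))\,\theta(R^4\xi).
\]

\emph{(c) All vertices near the origin.} We have $F^{\rm c}_\epsilon=R^{-1}G_{R\epsilon}$ with $G(y)=RF(y/R)\theta(y)$. Since $F(0)=0$, each seminorm of $G$ is at most $\|F\|$, uniformly in $R$. By \ref{r1},
\[
 \|\hat K(F^{\rm c}_\epsilon)\Phi\|\lesssim\epsilon^{-\eta}R^{-1}.
\]

\emph{(d) Separated vertices.} This term is absent for $n=1$. The function $F^{\rm d}$ vanishes for $|\xi|\le R^{-4}$, so \eqref{eq:causal} applies to $F^{\rm d}_\epsilon$. The functions $\chi_IF^{\rm d}$ vanish at the origin, and each of their seminorms is bounded by a power of $R$ times $\|F\|$. Also $\|\Phi\|_{1/2,j}\lesssim R^3\|\Psi\|_{0,j}$. Condition \ref{r2} for $\T_I\T_{I^c}$ with $s=\frac12$ gives
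\[
 \|\hat K(F^{\rm d}_\epsilon)\Phi\|\lesssim R^{c_1}\epsilon^{\kappa_1}.
\]
The numbers $c_1,\kappa_1>0$ depend neither on $\beta$ nor on $\eta$.

\emph{(e) One cluster of vertices far from the origin.} By \eqref{eq:kernel}, the wave function of $\hat K(F^{\rm e}_\epsilon)\Phi$ is a finite sum of terms $\widetilde{tG}(q)\bigotimes_iv_i(\vec p_i)$. Here $q$ contains only the created momenta, $G=F^{\rm e}_\epsilon\,Y$, and
\[
 Y(x)=\int\rd^3k_1\cdots\rd^3k_l\;\re^{-\ri\sum_ik_i\cdot x_{\nu(i)}}\;\Big(\bigotimes_i\overline{v'_i(\vec k_i)}\Big)\cdot\Phi(\vec k_1,\dots,\vec k_l).
\]
By \eqref{eq:tF}, the $L^2$ norm of such a term is bounded by a seminorm of $G$.

On $\supp F^{\rm e}_\epsilon$ we have $|x|\ge(R\epsilon)^{-1}$ and $|\xi|\le2(R^4\epsilon)^{-1}\le2R^{-3}|x|$. In particular $|x_n|\gtrsim|x|$. On $\supp\Phi$ we have $P^2\ge R^{-2}/4$ and $|\vec k_i|\le R$. So at each point of $\supp\Phi$ two of the directions $\omega_i=\vec k_i/|\vec k_i|$ are at a distance $\gtrsim R^{-2}$. Up to a sign, the gradient of the phase in $\vec k_i$ differs from $x_n^0\omega_i-\vec x_n$ by at most $2|\xi|$. By \ref{f5}, for large $R$ the full gradient has length $\gtrsim R^{-2}|x|$. Its derivatives of order $|\alpha|\ge1$ are $O(R^{|\alpha|}|x|)$, since $|\vec k_i|\ge R^{-1}$.

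We may therefore apply \ref{f3} with $z$ proportional to $R^{-2}|x|$ and $\rho=R^3$. Differentiation in $x$ only inserts powers of the $k_i$. For all $\alpha$ and $N$ we obtain, on $\supp F^{\rm e}_\epsilon$,
\[
 |\partial^\alpha Y(x)|\lesssim R^{c+|\alpha|}\,(R^5/|x|)^N\,\|\Psi\|\le R^{c+|\alpha|}\,\epsilon^{N/2}\,\|\Psi\| ,
\]
where $c$ does not depend on $N$. The last step uses $R^6\epsilon\le\epsilon^{1/2}$. Each seminorm of $F_\epsilon^{\rm e}$ is bounded by a fixed power of $1/\epsilon$ times $\|F\|$. Taking $N$ large, we get
\[
 \|\hat K(F^{\rm e}_\epsilon)\Phi\|\lesssim\epsilon .
\]

Altogether,
\[
 \|\hat K(F_\epsilon)\Psi\|\le\Big(\epsilon^{\beta\gamma-2\eta}+\epsilon^{\kappa_1-c_1\beta}+\epsilon\Big)\|F\|\,\|\Psi\|_{s,j'},\qquad\gamma=\min\{s/2,\delta,1\}>0 .
\]
Choose $\beta=\min\{\frac1{12},\kappa_1/(2c_1)\}$ and then $\eta=\beta\gamma/4$. All exponents are positive, and \ref{r2} follows.
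\end{proof}

\section{Properties of scattering matrix}\label{sec:S}

By Theorem \ref{thm:main}, formula \eqref{eq:strong} defines a formal power series $S$ with coefficients in $L(\cD)$. We now verify that it has the properties required of a scattering matrix.

\begin{thm}\label{thm:S}
Under Assumption \ref{asm} the following statements hold on $\cD$ in every order.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item Unitarity: $S^*S=SS^*=1$.
\item Poincar\'e invariance: $S$ commutes with $U(a)$ and $U(\Lambda)$.
\item Stability: $S\Psi=\Psi$ for $\Psi\in\cD\cap(\cH_0\oplus\cH_1)$.
\end{enumerate}
\end{thm}
\begin{proof}
(A) Take real switching functions. By \ref{a4}, $(S(\mathbf g_\epsilon)\Phi|S(\mathbf g_\epsilon)\Psi)=(\Phi|\Psi)$ for $\Phi,\Psi\in\cD$. In each order this is a finite sum of inner products of norm-convergent vectors. Hence $(S\Phi|S\Psi)=(\Phi|\Psi)$. The constant term of $S$ is $1$, so $S$ has a two-sided inverse with coefficients in $L(\cD)$. Replacing $\Psi$ by $S^{-1}\Psi$ gives $(S\Phi|\Psi)=(\Phi|S^{-1}\Psi)$, that is, $S^*=S^{-1}$ on $\cD$.

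(B) Let $K$ be a time-ordered product of vertices and $V=U(a)U(\Lambda)$. By \ref{a3}, $VK(F_\epsilon)V^*=K(G_\epsilon)$ with $G(x)=F(\Lambda^{-1}(x-\epsilon a))$. The function $G$ depends on $\epsilon$, but it stays bounded in $\cS(\R^{4n})$ and $G(0)\to F(0)$. The estimate of Lemma \ref{lem:limit} gives $VK_\infty V^*=K_\infty$.

(C) On $\cH_0\oplus\cH_1$ we have $P^2=0$. Apply Theorem \ref{thm:bound}(B) with $\mu^2=\epsilon M$ and $\eta=\delta/4$, together with Lemma \ref{lem:symbol}. After a dyadic decomposition in energy we obtain $\|K(F_\epsilon)\Psi\|=O(\epsilon^{\delta/4})$ for every $n\ge1$.
\end{proof}

Strong convergence is essential in part (A). The coefficients of $S$ change the particle number by finite amounts, so (A) says that in no order is probability lost to infinitely soft or exactly collinear particles.

\section{Interacting fields}\label{sec:fields}

In this section we remove the switching functions from the interacting fields. Let $C_1,\dots,C_r$ be polynomials in the generators, of any dimension and any tensor or spinor type. Let $S(\mathbf g;\mathbf h)$ be defined by \eqref{eq:Sg} with the additional term $\ri\sum_k\int\rd^4y\,h_k(y)C_k(y)$ in the exponent, where $h_k$ is Grassmann-valued if $C_k$ is fermionic. The time-ordered products of the retarded and advanced fields are \cite{BS59,EG73}
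\begin{equation}\label{eq:bog}
\begin{aligned}
 \T_\ret(\mathbf g;y)&=(-\ri)^r\frac{\delta}{\delta h_r(y_r)}\cdots\frac{\delta}{\delta h_1(y_1)}\,S(\mathbf g)^{-1}S(\mathbf g;\mathbf h)\Big|_{\mathbf h=0},\\
 \T_\adv(\mathbf g;y)&=S(\mathbf g)\,\T_\ret(\mathbf g;y)\,S(\mathbf g)^{-1}.
\end{aligned}
\end{equation}
For $r=1$ these are the interacting fields themselves.

\begin{lem}\label{lem:fields}
Under Assumption \ref{asm}, for every $f\in\cS(\R^{4r})$ the distribution
\[
 K(x)=\int\rd y\,f(y)\,\T(\cL_1(x_1),\dots,\cL_n(x_n),C_1(y_1),\dots,C_r(y_r))
\]
is regular.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ the claim is Lemma \ref{lem:apriori}. Let $n\ge1$. For $J\subset\{1,\dots,n\}$ write $K_J$ for the analogous distribution that contains only the vertices labeled by $J$.

First let $F$ vanish for $|x|<1$. Apply the partition of unity of Section \ref{sec:T} to the $n+1$ points $x_1,\dots,x_n,0$, so that the $\chi_I$ become functions of $x$. By compactness and homogeneity there is $c>0$ with the following property: for nonzero $x\in\supp\chi_I$, the causal relations that define $\cO_I$ remain true when the point $0$ is replaced by any $y_k$ with $|y_k|\le c|x|$. Hence the time-ordered product factorizes near $\supp(\chi_IF)_\epsilon\times\{|y|\le c/\epsilon\}$, with all the $C_k$ in the same factor. The other factor is $\T_J$ for some nonempty $J$.

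The function $f(y)\theta(2\epsilon y/c)$ is supported in $\{|y|\le c/\epsilon\}$. It differs from $f$ by a function all of whose seminorms are $O(\epsilon^N)$ for every $N$. By Lemma \ref{lem:apriori}, $K((\chi_IF)_\epsilon)\Psi$ therefore equals
\[
 (\T_JK_{J^c})((\chi_IF)_\epsilon)\Psi\qquad\text{or}\qquad(K_{J^c}\T_J)((\chi_IF)_\epsilon)\Psi
\]
up to an error whose norm $\|\cdot\|_{0,j}$ is at most $\epsilon\|F\|\|\Psi\|_{0,j'}$. These products are regular by Theorem \ref{thm:main}, the inductive hypothesis and Lemma \ref{lem:regprod}. So \ref{r1} and \ref{r2} hold for all $F$ that vanish for $|x|<1$. We may assume that $\kappa<1$ in \ref{r2}.

For general $F$ choose $k\in\N_0$ with $2^k\epsilon\in(\frac12,1]$. Then
\[
 F(x)=\sum_{i=0}^kG_i(2^ix)+G(2^kx),
\]
where $G_0=(1-\theta)F$, $G_i(x)=F(2^{-i}x)(\theta(x/2)-\theta(x))$ for $i\ge1$, and $G(x)=F(2^{-k}x)\theta(x)$. The $G_i$ vanish for $|x|<1$. The seminorms of $G_i$ and $G$ are at most $\|F\|$. If $F(0)=0$, they are at most $2^{-i}\|F\|$ and $2^{-k}\|F\|$, respectively. We apply the estimates just proved to $(G_i)_{2^i\epsilon}$, and Lemma \ref{lem:apriori} to $G_{2^k\epsilon}$. Conditions \ref{r1} and \ref{r2} follow from
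\[
 1+\sum_{i=0}^k(2^i\epsilon)^{-\eta}\lesssim\epsilon^{-\eta},\qquad
 2^{-k}+\sum_{i=0}^k2^{-i}(2^i\epsilon)^\kappa\lesssim\epsilon^\kappa . \qedhere
\]
\end{proof}

\begin{thm}\label{thm:fields}
Under Assumption \ref{asm}, for all $f\in\cS(\R^{4r})$ and $\Psi\in\cD$ the limits
\[
 \T_{\ret/\adv}(f)\Psi=\lim_{\epsilon\searrow0}\int\rd y\,f(y)\,\T_{\ret/\adv}(\mathbf g_\epsilon;y)\Psi
\]
exist in norm in every order and are independent of the switching functions. They define operator-valued tempered distributions on $\cD$. Products of such operators converge to the products of their limits, and
\[
 \T_\adv(f)=S\,\T_\ret(f)\,S^{-1}.
\]
\end{thm}
\begin{proof}
By \eqref{eq:bog}, every coefficient in question is a finite linear combination of products of the distributions from Theorem \ref{thm:main} and Lemma \ref{lem:fields}. These products are evaluated on $F_\epsilon$, where $F$ is a tensor product of switching functions, so $F(0)=1$. The statements about limits follow from Lemmas \ref{lem:limit} and \ref{lem:regprod}. Continuity in $f$ follows from the Banach--Steinhaus theorem.
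\end{proof}

In particular, the Wightman and Green functions of these models exist and are vacuum expectation values of operators in the Fock space. Since $S\Omega=\Omega$, the retarded and the advanced fields give the same functions.

\section{Summary and outlook}

We have shown that massless models with vertices of dimension greater than $4$ have, in every order of perturbation theory, a unitary and Poincar\'e-invariant scattering matrix in the Fock space. Their interacting fields act in the same space. The proof needs no analysis of individual Feynman graphs. It uses causality, positivity of the energy, Lorentz covariance and scaling, through a bound in terms of the invariant mass. For vertices of dimension $4$ the same bound excludes power-like IR divergences in all orders.

All statements concern formal power series, and nothing is claimed about their convergence. The exponent $\kappa$ obtained in the proof depends on the order and is not optimal. We have not determined whether the coefficients of $S$ are bounded on states with bounded energy and particle number.

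Two extensions would require new ideas. In models with both massive and massless fields the dilations are no longer a symmetry, and the thresholds need a separate treatment. In models with gauge potentials, such as Yang--Mills theory and gravity in higher dimensions, the boosts are not unitary for a positive-definite inner product on the covariant Fock space. One would need a version of the mass index that takes the Ward identities into account.

\appendix

\section{Vertices of dimension four}\label{sec:phi4}

We show that the strict inequality in Assumption \ref{asm} cannot be relaxed. The obstruction is the familiar collinear divergence, and we include the computation for completeness.

Let $\cL=\varphi^4$ and let $g$ be real with $g(0)=1$. Let $\Psi$ be a one-particle vector with a nonzero wave function $\psi\in C_c^\infty(\R^3\setminus\{0\})$, and put $f(x)=(\Omega|\varphi(x)\Psi)$. Up to a constant factor, the three-particle component of the first-order term of $S(\mathbf g_\epsilon)\Psi$ is
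\[
 \Phi_\epsilon=\int\rd^4x\,g(\epsilon x)f(x)\,{:}\varphi^3(x){:}\,\Omega .
\]
Let $E_\mu$ be the spectral projection onto $\{P^2\le\mu^2\}$. The volume of the massless three-particle phase space is proportional to $P^2$, so
\[
 \|E_\mu\Phi_\epsilon\|^2=c\int_{P\in\overline V^+,\ P^2\le\mu^2}\rd^4P\;P^2\,\big|\widetilde{g_\epsilon f}(P)\big|^2,\qquad c>0.
\]
Substitute $P=(|\vec p|+\epsilon t,\vec p)$ with $t>0$. Then $P^2\,\rd^4P=\epsilon^2(2|\vec p|t+\epsilon t^2)\,\rd t\,\rd^3p$. Write $\widetilde{g_\epsilon f}$ as an integral over the momentum $\vec k=\vec p-\epsilon\vec q$ of the incoming particle. For fixed $t$ and $\vec p\ne0$, dominated convergence gives
\[
 \lim_{\epsilon\searrow0}\epsilon\,\widetilde{g_\epsilon f}(P)=c'\,|\vec p|^{-1/2}\psi(\vec p)\,\Gamma(t,\vec p/|\vec p|),\qquad
 \Gamma(t,\omega)=\int\rd s\,\re^{\ri ts}g(s,s\omega),
\]
with $c'\ne0$. Since $g$ is real and $g(0)=1$, the function $|\Gamma(\cdot,\omega)|$ is even and not identically zero. By Fatou's lemma, for every $\mu>0$,
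\[
 \liminf_{\epsilon\searrow0}\|E_\mu\Phi_\epsilon\|^2\ge2c|c'|^2\int\rd^3p\,|\psi(\vec p)|^2\int_0^\infty\rd t\,t\,|\Gamma(t,\vec p/|\vec p|)|^2=:c_0>0 .
\]
If $\Phi_\epsilon$ converged in norm to a vector $\Phi$, we would have $\|E_\mu\Phi\|^2\ge c_0$ for all $\mu>0$. This is impossible, because $P^2>0$ almost everywhere on the three-particle momentum space. So in the massless $\varphi^4$ theory the strong adiabatic limit fails already in the first order.

\end{document}
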